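\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\boldsymbol G}
\newcommand{\GG}{\mathbb G}
\newcommand{\Erw}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\nix}{\,\cdot\,}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\KL}[2]{D\big(#1\,\big\|\,#2\big)}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Bethe states via switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan and Perkins proved that the Boltzmann distribution of a spin system on a random regular factor graph splits into a small number of Bethe states, each of them nearly free of long-range correlations and described locally by Belief Propagation [Comm.\ Math.\ Phys.\ {\bf 372} (2019) 441--523].
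We give a short, self-contained proof of this theorem.
Conditioning on a few spins makes the neighborhoods of two random vertices nearly independent of each other.
Switching a single pair of edges then turns this independence \emph{between} two neighborhoods into the independence \emph{within} one neighborhood that Belief Propagation requires.
The proof needs no tail assumption on the interactions and gives an explicit bound on the number of states.
\hfill{\em MSC: 05C80, 82B44}
\end{abstract}

\maketitle

\section{Introduction}\label{Sec_intro}

\subsection{The cavity method on the Bethe lattice}
The cavity method of M\'ezard and Parisi~\cite{MP} analyzes a spin system on the random $d$-regular graph, or Bethe lattice, by deleting a vertex and treating the spins of its former neighbors as independent.
This leads to a recurrence for the marginals, called Belief Propagation.
At low temperature the independence assumption can fail.
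The method then postulates that the phase space falls into pieces, the \emph{Bethe states}, on each of which the assumption is restored~\cite[Chapter~19]{MM}.

Coja-Oghlan and Perkins verified this postulate, first for models of Erd\H os--R\'enyi type~\cite{CPer} and then, as the main result of~\cite{CP}, on the Bethe lattice.
The second case is harder because a regular graph has no room for an additional vertex.
Their proof makes room by deleting a large random number of vertices, and most of the work goes into controlling the effect of this deletion on the Boltzmann distribution.

In this paper we prove their theorem without changing the size of the graph.
We use a symmetry of the regular model instead: exchanging the endpoints of two edges preserves its distribution.
Apart from this the proof uses only elementary properties of entropy.
We first describe the result and the idea for the best known example.

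\subsection{The diluted spin glass}\label{Sec_sg}
Let $\GG$ be a uniformly random $d$-regular graph on $n$ vertices, let $\beta>0$, and let $(J_e)_{e\in E(\GG)}$ be independent standard Gaussians.
With $\theta_e=\tanh(\beta J_e)$, the diluted spin glass is the distribution
\[
\mu_{\GG}(\sigma)\propto\prod_{vw\in E(\GG)}\frac{1+\theta_{vw}\sigma_v\sigma_w}{2}\qquad(\sigma\in\{\pm1\}^n).
\]
For a non-empty set $S$ of configurations let $m_v$ be the mean of $\sigma_v$ given $S$.
For a neighbor $u$ of $v$ let $m_{v\to u}$ be the same conditional mean after the edges at $u$ have been deleted.
We write $\partial v$ for the set of neighbors of $v$ and $\norm\nix$ for the $\ell_1$-norm.
The abbreviation `w.h.p.' means with probability tending to one as $n\to\infty$.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{CP}}]\label{Thm_sg}
Let $d\geq3$, $\beta>0$ and $L=L(n)\to\infty$.
W.h.p.\ there is a partition $S_0,\ldots,S_\ell$ of $\{\pm1\}^n$ with $\ell\leq L$ and $\mu_{\GG}(S_0)=o(1)$ such that, uniformly for $S\in\{S_1,\ldots,S_\ell\}$,
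\begin{align}
\sum_{v,w}\norm{\mu_{\GG,v,w}(\nix|S)-\mu_{\GG,v}(\nix|S)\otimes\mu_{\GG,w}(\nix|S)}&=o(n^2),\label{eq_sg1}\\
\sum_{v}\sum_{u\in\partial v}\Big|m_{v\to u}-\tanh\sum_{w\in\partial v\setminus u}\artanh(\theta_{vw}m_{w\to v})\Big|&=o(n),\label{eq_sg2}\\
\sum_{v}\Big|m_{v}-\tanh\sum_{w\in\partial v}\artanh(\theta_{vw}m_{w\to v})\Big|&=o(n).\label{eq_sg3}
\end{align}
\end{theorem}

Here is the idea.
Pick two vertices $x,y$ at random.
By a standard entropy argument, once we condition on the spins in a few other random neighborhoods, the spins around $x$ are nearly independent of the spins around $y$.
This remains true if we delete the edges at $x$ and $y$.
But the remaining graph does not record which $d$ of the $2d$ former neighbors belonged to $x$.
So the same independence holds when we trade one neighbor of $x$ for one neighbor of $y$.
That neighbor of $x$ is now on one side and the other $d-1$ are on the opposite side.
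Hence each former neighbor of $x$ is nearly independent of the others, which is the assumption of the cavity method.

\subsection{Organization}
Section~\ref{Sec_results} states the general theorem and discusses related work.
Section~\ref{Sec_prelim} collects a few inequalities, and Section~\ref{Sec_Bethe} contains the proof.
In Section~\ref{Sec_app} we deduce Theorem~\ref{Thm_sg}.

\section{Random factor graphs}\label{Sec_results}

\subsection{Definitions}
Fix integers $d,k\geq2$, a finite set $\Omega$ of $q\geq2$ spins, a strictly positive distribution $p$ on $\Omega$, and a distribution $P$ on weight functions $\psi:\Omega^k\to(0,1]$.
Let $n$ be such that $m=dn/k$ is an integer.

\begin{definition}
The random factor graph $\G$ has variable nodes $V_n=\{v_1,\ldots,v_n\}$, with $d$ clones each, and constraint nodes $F_m=\{a_1,\ldots,a_m\}$, with $k$ ordered clones each.
A uniformly random bijection pairs the constraint clones with the variable clones.
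Independently, each $a\in F_m$ draws a weight function $\psi_a$ from $P$.
\end{definition}

We write $\partial v$ and $\partial a$ for the sets of neighbors in the resulting bipartite graph, and we omit braces around singletons.
Let
\[
\nabla v=\bigcup_{a\in\partial v}\partial a,\qquad r=d(k-1),
\]
so that $v\in\nabla v$ and $|\nabla v|\leq r+1$.
Evaluating $\psi_a$ at the spins of the variable nodes paired with the clones of $a$, we regard it as a function on $\Omega^{\partial a}$.
The Boltzmann distribution is
\[
\mu_{\G}(\sigma)\propto\prod_{v\in V_n}p(\sigma_v)\prod_{a\in F_m}\psi_a(\sigma)\qquad(\sigma\in\Omega^{V_n}).
\]
For any distribution $\mu$ on configurations, $\mu_A$ is the law of $\sigma_A=(\sigma_v)_{v\in A}$.
Further, $\mu_{A_1,\ldots,A_s}$ is the law of $(\sigma_{A_1},\ldots,\sigma_{A_s})$ on $\Omega^{A_1}\times\cdots\times\Omega^{A_s}$; the sets $A_i$ may overlap.

Let $\GG$ be $\G$ conditioned on being simple: there are no multiple edges and, if $k=2$, no two constraint nodes have the same neighbors.
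We use only the classical fact that this event has probability bounded away from zero as $n\to\infty$; see~\cite[Chapter~9]{JLR} and \cite[Fact~2.2]{CP}.

\subsection{Bethe states}
Let $\emptyset\neq S\subset\Omega^{V_n}$.
The \emph{standard messages given $S$} are the distributions on $\Omega$ defined for $a\in\partial v$ by
\begin{equation}\label{eq_msg}
\nu_{v\to a}(\chi)\propto\sum_{\sigma:\sigma_v=\chi}\frac{\mu_{\G}(\sigma|S)}{\psi_a(\sigma)},\qquad
\nu_{a\to v}(\chi)\propto\sum_{\sigma:\sigma_v=\chi}\frac{\mu_{\G}(\sigma|S)}{p(\chi)\prod_{b\in\partial v\setminus a}\psi_b(\sigma)}.
\end{equation}
Belief Propagation maps a family $\nu$ of messages to the family $\hat\nu$ given by
\begin{equation}\label{eq_BP}
\hat\nu_{v\to a}(\chi)\propto p(\chi)\prod_{b\in\partial v\setminus a}\nu_{b\to v}(\chi),\qquad
\hat\nu_{a\to v}(\chi)\propto g_{a\to v}(\chi)=\sum_{\tau\in\Omega^{\partial a}:\tau_v=\chi}\psi_a(\tau)\prod_{w\in\partial a\setminus v}\nu_{w\to a}(\tau_w).
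\end{equation}
The messages also predict the laws of $\sigma_{\nabla v}$ and $\sigma_{\partial a}$, namely
\begin{equation}\label{eq_B}
B_v(\sigma)=\frac{p(\sigma_v)\prod_{a\in\partial v}\big(\psi_a(\sigma)\prod_{w\in\partial a\setminus v}\nu_{w\to a}(\sigma_w)\big)}{\sum_{\chi\in\Omega}p(\chi)\prod_{a\in\partial v}g_{a\to v}(\chi)},\qquad
B_a(\sigma)\propto\psi_a(\sigma)\prod_{w\in\partial a}\nu_{w\to a}(\sigma_w).
\end{equation}
For the standard messages all normalizing constants are positive, as one sees by inserting any $\sigma\in S$.
Expanding the denominator shows that $\norm{B_v}\leq1$, with equality if the sets $\partial a\setminus v$, $a\in\partial v$, are disjoint.

\begin{definition}\label{Def_Bethe}
The set $S$ is an \emph{$\eps$-Bethe state} of $\G$ if its standard messages satisfy the following.
\begin{description}
\item[BS1] $\frac1n\sum_{v\in V_n}\sum_{a\in\partial v}\big(\norm{\nu_{v\to a}-\hat\nu_{v\to a}}+\norm{\nu_{a\to v}-\hat\nu_{a\to v}}\big)<\eps$.
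\item[BS2] For all $l,l'\leq1/\eps$, if $I\subset V_n$ and $J\subset F_m$ are independent uniformly random sets of sizes $l$ and $l'$, then
\[
\Erw_{I,J}\Big\|\mu_{\G,(\nabla v)_{v\in I},(\partial a)_{a\in J}}(\nix|S)-\bigotimes_{v\in I}B_v\otimes\bigotimes_{a\in J}B_a\Big\|<\eps.
\]
\end{description}
\end{definition}

This is slightly stronger than \cite[Definition~2.4]{CP}.\footnote{Numbers refer to the arXiv version of~\cite{CP}. We correct two misprints in its display for {\bf BS2}: the condition $\tau_v=\chi$ is missing from the first denominator, and the second product should range over $J$.}
There {\bf BS1} is stated for the total variation norm, which is half of ours, and {\bf BS2} bounds each entry of the difference separately.
The following is the main result of~\cite{CP}.

\begin{theorem}[{\cite[Theorem 2.5]{CP}}]\label{Thm_BP}
For every $L=L(n)\to\infty$ there is $\eps=\eps(n)\to0$ such that w.h.p.\ $\Omega^{V_n}$ has a partition into non-empty sets $S_0,S_1,\ldots,S_\ell$, $\ell\leq L$, where $\mu_{\G}(S_0)\leq\eps$ and $S_1,\ldots,S_\ell$ are $\eps$-Bethe states of $\G$.
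The same holds for $\GG$.
\end{theorem}

On the exceptional event one can take for $S_0$ a configuration of least mass and for $S_1$ its complement.
Then only the Bethe property can fail, which is how the theorem is phrased in~\cite{CP}.
We prove the following quantitative version.

\begin{theorem}\label{Thm_quant}
There is $\eps_0=\eps_0(\Omega,d,k,p)>0$ such that the following holds for all $0<\eps<\eps_0$.
Choose $0<\kappa\leq1$ with $P(\min\psi<\kappa)\leq\eps^5$, and let $T=\lceil\kappa^{-8d}\eps^{-12}\rceil$.
Then for large enough $n$, with probability at least $1-\eps$, the graph $\G$ admits a partition as in Theorem~\ref{Thm_BP} with $\ell\leq q^{(r+2)T}$.
\end{theorem}

Such a $\kappa$ always exists because the weight functions are positive.
Thus we do not need the assumption $\Erw\exp(1/\min\psi)<\infty$ of~\cite{CP}, nor the invariance of $P$ under permutations of the coordinates.
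Dropping the first assumption matters for the Gaussian spin glass, where $1/\min\psi=1+\exp(2\beta|J_e|)$ and the expectation is infinite.
Both under that assumption and for Gaussian couplings one can take $\kappa=\eps^{o(1)}$, so $\exp(\eps^{-13})$ states suffice for small $\eps$.

\subsection{Discussion and related work}
The closest work is~\cite{CP}, which contains the only earlier proof of Theorem~\ref{Thm_BP} that we know of.
It builds on the Erd\H os--R\'enyi case~\cite{CPer}, and it was preceded by a result for percolated regular graphs under an assumption of replica symmetry~\cite{CPrs}.
The proof in~\cite{CP} pins the spins in a few neighborhoods, deletes a Poisson number of variable nodes, pins some of the resulting cavities, and reinserts a variable node.
It then undoes the second pinning and the deletion by means of the cut metric, a regularity lemma and contiguity estimates, with a hierarchy of eight slowly varying parameters.
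We keep the first pinning and replace the remaining steps by Proposition~\ref{Prop_switch}.

Several ingredients are borrowed, although we prove each of them below.
From~\cite{CP} we take the decomposition obtained by pinning whole neighborhoods, and the observation that the messages around $v$ are functions of the law of $\sigma_{\nabla v}$.
That an independent boundary implies the Belief Propagation equations (Lemma~\ref{Lemma_local}) is the classical cavity computation; compare \cite{DM} and \cite[Lemma~3.6]{CPer}.
Lemma~\ref{Lemma_pin} is the pinning lemma of Montanari~\cite{Mon} and Raghavendra and Tan~\cite{RT}, used for random factor graphs in~\cite{CKPZ}.
We need its version for total correlation~\cite{MR}; see also~\cite{JKR}.
Lemma~\ref{Lemma_tilt} is the perturbation argument of Holley and Stroock~\cite{HS}.

Switchings are a standard tool for random regular graphs~\cite{Wor}.
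Bauerschmidt, Huang and Yau~\cite{BHY} use them to resample the boundary of a neighborhood in their analysis of Green's functions.
One also appears in the proof of \cite[Lemma~4.4]{CP}, where it serves to compare the Boltzmann weights of two graphs.
The contribution of this paper is to use a switching to pass from the independence of two neighborhoods to the factorization of one.

The paper~\cite{CP} also derives formulas for the free energy under a convexity condition, which have recently been applied in~\cite{CWZ}.
We do not reprove these formulas.
For diluted models of Erd\H os--R\'enyi type, the hierarchical M\'ezard--Parisi formula for the free energy has now been established in~\cite{OAI,Pan}.
We use none of these results.

\section{Preliminaries}\label{Sec_prelim}

\subsection{Basics}
The letter $C$ denotes constants that depend only on $\Omega,d,k,p$ and may change from line to line.
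For non-zero vectors $f,g$ the triangle inequality, with $f/\norm g$ as the intermediate point, gives
\begin{equation}\label{eq_norm}
\norm{\frac f{\norm f}-\frac g{\norm g}}\leq\frac{2\norm{f-g}}{\norm g}.
\end{equation}
We write $\KL\mu\pi=\sum_z\mu(z)\log(\mu(z)/\pi(z))$ for the relative entropy and recall Pinsker's inequality $\norm{\mu-\pi}^2\leq2\KL\mu\pi$; see~\cite{CT}.

\subsection{Total correlation}
Let $\mu$ be a strictly positive distribution on $\Omega^{V_n}$ and let $U\subset V_n$.
The values of $\sigma_U$ partition $\Omega^{V_n}$ into a family $\cQ(U)$ of $q^{|U|}$ sub-cubes.
Let $H_\mu(A|U)$ be the conditional entropy of $\sigma_A$ given $\sigma_U$.
The conditional \emph{total correlation} of $A_1,\ldots,A_s\subset V_n$ is
\begin{align}
\TC_\mu(A_1,\ldots,A_s|U)&=\sum_{i=1}^sH_\mu(A_i|U)-H_\mu(A_1\cup\cdots\cup A_s|U)\label{eq_TC1}\\
&=\sum_{S\in\cQ(U)}\mu(S)\,\KL{\mu_{A_1,\ldots,A_s}(\nix|S)}{\textstyle\bigotimes_i\mu_{A_i}(\nix|S)}.\label{eq_TC2}
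\end{align}
For $s=2$ this is the conditional mutual information.
It is \emph{monotone}: shrinking or omitting some of the $A_i$ cannot increase it, because taking marginals cannot increase relative entropy.

Suppose that $A,B,U$ are disjoint with union $W$.
Call a strictly positive distribution $\pi$ on $\Omega^W$ \emph{split} if it makes $\sigma_A$ and $\sigma_B$ conditionally independent given $\sigma_U$.
For split $\pi$, expanding the logarithm gives
\begin{equation}\label{eq_split}
\KL{\mu_W}\pi=\TC_\mu(A,B|U)+\KL{\mu_U}{\pi_U}+\sum_{S\in\cQ(U)}\mu(S)\sum_{X\in\{A,B\}}\KL{\mu_X(\nix|S)}{\pi_X(\nix|S)}.
\end{equation}
In particular, $\TC_\mu(A,B|U)$ is the minimum of $\KL{\mu_W}\pi$ over split $\pi$.

\subsection{Tilting}
For a distribution $\mu$ on a finite set and a positive function $f$ let $\mu(f)=\sum_zf(z)\mu(z)$ and $\mu^f=f\mu/\mu(f)$.

\begin{lemma}\label{Lemma_tilt}
For strictly positive $\mu,\pi,f$ we have $\KL{\mu^f}{\pi^f}\leq\frac{\max f}{\min f}\KL\mu\pi$.
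\end{lemma}
\begin{proof}
The function $\phi(a,b)=a\log(a/b)-a+b$ is non-negative and homogeneous of degree one.
For distributions $\mu',\pi'$ and $c>0$ we have $\sum_z\phi(\mu'(z),c\pi'(z))=\KL{\mu'}{\pi'}+c-1-\log c\geq\KL{\mu'}{\pi'}$, with equality for $c=1$.
Taking $c=\pi(f)/\mu(f)$, we obtain
\[
\KL{\mu^f}{\pi^f}\leq\sum_z\phi\big(\mu^f(z),c\pi^f(z)\big)=\sum_z\frac{f(z)}{\mu(f)}\phi(\mu(z),\pi(z))\leq\frac{\max f}{\min f}\KL\mu\pi.\qedhere
\]
\end{proof}

\section{Bethe state decompositions}\label{Sec_Bethe}

\subsection{The construction}
Fix $\eps,\kappa,T$ as in Theorem~\ref{Thm_quant}, let $s=2\lfloor1/\eps\rfloor$, and write $\mu=\mu_{\G}$.
Let $u_1,u_2,\ldots\in V_n$ be uniformly random, independent of each other and of $\G$, and set
\[
U_t=\{v_1,\ldots,v_T\}\cup\nabla u_1\cup\cdots\cup\nabla u_t.
\]
The nodes $v_1,\ldots,v_T$ are included only to help make $S_0$ non-empty.

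\begin{lemma}\label{Lemma_pin}
There is a deterministic $0\leq t<T$ such that
\[
\Erw\,\TC_\mu(\nabla u_{t+1},\ldots,\nabla u_{t+s}|U_t)\leq\gamma,\qquad\text{where }\gamma=\frac{s^2(r+1)\log q}T\leq C\kappa^{8d}\eps^{10}.
\]
\end{lemma}
\begin{proof}
Let $h_t=\Erw H_\mu(\nabla u_{t+1}|U_t)\in[0,(r+1)\log q]$.
Then $\Erw H_\mu(\nabla u_j|U_t)=h_t$ for every $j>t$.
As conditioning reduces entropy, $h_{t+1}\leq h_t$.
By \eqref{eq_TC1} and the chain rule, the expected total correlation equals $\sum_{j=0}^{s-1}(h_t-h_{t+j})\leq s(h_t-h_{t+s})$.
Finally, $\sum_{t=0}^{T-1}(h_t-h_{t+s})=\sum_{j=0}^{s-1}(h_j-h_{j+T})\leq s(r+1)\log q$.
\end{proof}

Fix this $t$, and let $U=U_t$ and $\cQ=\cQ(U)$.
We will show that most of the mass of $\mu$ lies on sub-cubes $S\in\cQ$ that are Bethe states.
Lemma~\ref{Lemma_pin} takes care of the correlations between different neighborhoods, so the task is to describe a single one.

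Call a variable node $v$ \emph{tame} if $|\nabla v|=r+1$ and $\min\psi_a\geq\kappa$ for all $a\in\partial v$.
In this case $v$ has $d$ distinct neighbors $a$, and the sets $\partial a\setminus v$ are disjoint and of size $k-1$.
A distribution $\rho$ on $\Omega^{\nabla v}$ has an \emph{independent boundary} if there are distributions $\eta_w$ on $\Omega$ such that
\begin{equation}\label{eq_boundary}
\rho(\sigma)\propto p(\sigma_v)\prod_{a\in\partial v}\psi_a(\sigma)\prod_{w\in\nabla v\setminus v}\eta_w(\sigma_w).
\end{equation}
Let $\delta_v(S)$ be the infimum of $\norm{\mu_{\nabla v}(\nix|S)-\rho}$ over all such $\rho$.

Put $x=u_{t+1}$ and $y=u_{t+2}$.
Let $\cE$ be the event that $x$ and $y$ are tame and that $\nabla x,\nabla y,U$ are pairwise disjoint.
Revealing the pairs around $x$ one at a time shows that $|\nabla x|=r+1$ with probability $1-O(1/n)$.
Given $\G$, the set $\nabla x$ meets a fixed set $W$ with probability at most $(r+1)|W|/n$.
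The same applies to $y$, and the weight functions are independent of the pairing.
Hence
\begin{equation}\label{eq_E}
\pr[\cE]\geq1-2d\eps^5-O(T/n).
\end{equation}
The next proposition, proved in Section~\ref{Sec_switch}, is the heart of the argument.

\begin{proposition}\label{Prop_switch}
We have $\Erw\big[\one_{\cE}\sum_{S\in\cQ}\mu(S)\delta_x(S)\big]\leq\kappa^{-2d}\sqrt{2(r+1)\gamma}$.
\end{proposition}

With $\nu$ the standard messages given $S$, we collect all the errors at $v$ in the quantity
\[
\Delta_v(S)=\norm{\mu_{\nabla v}(\nix|S)-B_v}+\sum_{a\in\partial v}\Big(\norm{\mu_{\partial a}(\nix|S)-B_a}+\norm{\nu_{v\to a}-\hat\nu_{v\to a}}+\norm{\nu_{a\to v}-\hat\nu_{a\to v}}\Big)\leq2+6d.
\]
The following deterministic estimate is proved in Section~\ref{Sec_local}.

\begin{lemma}\label{Lemma_local}
If $v$ is tame, then $\Delta_v(S)\leq C\kappa^{-2d}\delta_v(S)$ for every $S\neq\emptyset$.
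\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm_quant}]
For $S\in\cQ$ let
\[
\Delta(S)=\frac1n\sum_{v\in V_n}\Delta_v(S),\qquad
\Gamma(S)=\Erw_{u_{t+1},\ldots,u_{t+s}}\Big\|\mu_{\nabla u_{t+1},\ldots,\nabla u_{t+s}}(\nix|S)-\bigotimes_{i=1}^s\mu_{\nabla u_{t+i}}(\nix|S)\Big\|.
\]
Call $S$ \emph{good} if $\Gamma(S)+s\Delta(S)<\eps/2$.
We claim that for large $n$ a good $S$ is an $\eps$-Bethe state.

Condition {\bf BS1} holds because $\Delta(S)<\eps$.
For {\bf BS2} let $l,l'\leq1/\eps$, so that $l+l'\leq s$.
For $j\leq l'$ let $b_j$ be the constraint node paired with a random clone of $u_{t+l+j}$.
Then $u_{t+1},\ldots,u_{t+l},b_1,\ldots,b_{l'}$ are independent and uniform, and $\partial b_j\subset\nabla u_{t+l+j}$.
Hence, given $S$, the joint law of the spins on the sets $\nabla u_{t+i}$, $i\leq l$, and $\partial b_j$, $j\leq l'$, is within expected distance $\Gamma(S)$ of the product of its $l+l'$ marginals.
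Replace these marginals one at a time by $B_{u_{t+i}}$ or $B_{b_j}$.
Since all factors have norm at most one, each replacement costs at most $\Delta(S)$ in expectation.
The total is less than $\eps/2$.
For large $n$ the chosen nodes are distinct with probability at least $1/2$, and given this event they are distributed as $I,J$.
This proves {\bf BS2} and the claim.

Next we bound the mass $M$ of the sub-cubes that are not good.
Since $x$ is uniform and independent of $(\G,U)$, the bound \eqref{eq_E}, Proposition~\ref{Prop_switch} and Lemma~\ref{Lemma_local} give, for large $n$,
\[
\Erw\sum_{S\in\cQ}\mu(S)\Delta(S)=\Erw\sum_{S\in\cQ}\mu(S)\Delta_x(S)\leq C(1-\pr[\cE])+C\kappa^{-4d}\sqrt\gamma\leq C\eps^5.
\]
By Lemma~\ref{Lemma_pin}, \eqref{eq_TC2} and the inequalities of Pinsker and Jensen, $\Erw\sum_S\mu(S)\Gamma(S)\leq\sqrt{2\gamma}\leq C\eps^5$.
As $s\leq2/\eps$, Markov's inequality yields $\Erw M\leq C\eps^3$, and then $\pr[M>\eps/2]\leq C\eps^2\leq\eps$ if $\eps_0$ is small enough.

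Thus, with probability at least $1-\eps$ over $\G$, some choice of $u_1,\ldots,u_t$ gives $M\leq\eps/2$.
Fix the first such choice.
Let $S_0$ be the union of the sub-cubes that are not good and one sub-cube of least mass.
Since $T\leq|U|\leq(r+2)T$, we have $\mu(S_0)\leq\eps/2+q^{-T}\leq\eps$.
The remaining sub-cubes are $\eps$-Bethe states, and there are at most $q^{(r+2)T}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_BP}]
Let $\eps(n)\to0$ so slowly that Theorem~\ref{Thm_quant} applies and $q^{(r+2)T}\leq L(n)$ for large $n$.
The failure probability is at most $\eps(n)$ for $\G$.
It is $O(\eps(n))$ for $\GG$, because we condition on an event of probability bounded away from zero.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_switch}}\label{Sec_switch}
All objects in this proof are defined on $\cE$.
Obtain $\G^-$ from $\G$ by deleting the $2d$ constraint nodes in $\partial x\cup\partial y$ and keeping all variable nodes.
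Let $\lambda$ be its Boltzmann distribution.
With $W=\nabla x\cup\nabla y\cup U$ we have
\[
\mu_W=(\lambda_W)^f,\qquad\lambda_W=(\mu_W)^{1/f},\qquad\text{where }f=\prod_{a\in\partial x}\psi_a\prod_{a\in\partial y}\psi_a\in[\kappa^{2d},1].
\]
We use the term `split' with respect to $\nabla x,\nabla y,U$.
Since $f$ is a function of $\sigma_{\nabla x}$ times a function of $\sigma_{\nabla y}$, tilting by $f$ or $1/f$ maps split distributions to split distributions.

\subsubsection*{Removing the constraints}
Let $\pi_0$ be the split distribution with $\KL{\mu_W}{\pi_0}=\TC_\mu(\nabla x,\nabla y|U)$.
By \eqref{eq_split} and Lemma~\ref{Lemma_tilt},
\[
\TC_\lambda(\nabla x,\nabla y|U)\leq\KL{\lambda_W}{\pi_0^{1/f}}\leq\kappa^{-2d}\,\TC_\mu(\nabla x,\nabla y|U).
\]
Lemma~\ref{Lemma_pin} and monotonicity therefore give
\begin{equation}\label{eq_between}
\Erw\big[\one_\cE\,\TC_\lambda(\nabla x,\nabla y|U)\big]\leq\kappa^{-2d}\gamma.
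\end{equation}

\subsubsection*{The switching}
The constraint nodes in $\partial x$ have $r$ clones that are not paired with clones of $x$.
List them lexicographically as $c_1,\ldots,c_r$, and let $x_i$ be the variable node to which $c_i$ is attached.
Then $\nabla x=\{x,x_1,\ldots,x_r\}$.
Define $c_i'$ and $y_i$ in the same way for $y$.

Fix $i\leq r$, the weight functions and $u_1,\ldots,u_{t+2}$, and consider the map on pairings that exchanges the partners of $c_i$ and $c_i'$.
It turns $\nabla x$ and $\nabla y$ into
\[
X_i=(\nabla x\setminus x_i)\cup y_i\qquad\text{and}\qquad Y_i=(\nabla y\setminus y_i)\cup x_i.
\]
It leaves $\partial x$, $\partial y$, the two lists of clones and $\G^-$ unchanged, and hence also $\lambda$.
It leaves $U$ unchanged as well.
Indeed, for $j\leq t$ the node $u_j\in U$ lies outside $\nabla x\cup\nabla y$, so neither its clones nor those of its neighbors are touched.
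Thus the map is an involution on the set of pairings for which $\cE$ occurs.
As the pairing is uniform and $t$ is deterministic, we conclude that
\begin{equation}\label{eq_switch}
\Erw\big[\one_\cE\,\TC_\lambda(X_i,Y_i|U)\big]=\Erw\big[\one_\cE\,\TC_\lambda(\nabla x,\nabla y|U)\big].
\end{equation}

Now consider $K=\TC_\lambda(x,x_1,\ldots,x_r,\nabla y|U)$, in which the nodes of $\nabla x$ count separately.
We have $\{x,x_1,\ldots,x_{i-1}\}\subset X_i$ and $x_i\in Y_i$.
So telescoping \eqref{eq_TC1} and using monotonicity gives
\[
K=\TC_\lambda(\nabla x,\nabla y|U)+\sum_{i=1}^r\TC_\lambda(\{x,x_1,\ldots,x_{i-1}\},x_i|U)
\leq\TC_\lambda(\nabla x,\nabla y|U)+\sum_{i=1}^r\TC_\lambda(X_i,Y_i|U).
\]
Together with \eqref{eq_between} and \eqref{eq_switch} this yields
\begin{equation}\label{eq_within}
\Erw[\one_\cE K]\leq(r+1)\kappa^{-2d}\gamma.
\end{equation}

\subsubsection*{Restoring the constraints}
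By \eqref{eq_TC2} we have $K=\KL{\lambda_W}\pi$ for the split distribution
\[
\pi(\sigma)=\lambda_U(\sigma_U)\,\lambda_{\nabla y}(\sigma_{\nabla y}|\sigma_U)\prod_{w\in\nabla x}\lambda_w(\sigma_w|\sigma_U).
\]
For $S\in\cQ$ let $\rho_S$ be the law of $\sigma_{\nabla x}$ under $\pi^f$ given $S$.
Then $\rho_S(\sigma)\propto\prod_{a\in\partial x}\psi_a(\sigma)\prod_{w\in\nabla x}\lambda_w(\sigma_w|S)$.
Moreover, $\lambda_x(\nix|S)=p$ because $x\notin U$ is isolated in $\G^-$.
Hence $\rho_S$ has an independent boundary.
Pinsker's inequality, \eqref{eq_split} applied to $\pi^f$, and Lemma~\ref{Lemma_tilt} now give
\[
\frac12\sum_{S\in\cQ}\mu(S)\delta_x(S)^2\leq\sum_{S\in\cQ}\mu(S)\KL{\mu_{\nabla x}(\nix|S)}{\rho_S}\leq\KL{\mu_W}{\pi^f}\leq\kappa^{-2d}K.
\]
The proposition follows from \eqref{eq_within} and Jensen's inequality.\qed

\subsection{Proof of Lemma~\ref{Lemma_local}}\label{Sec_local}
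Let $\rho$ be as in \eqref{eq_boundary} and put $\delta=\norm{\mu_{\nabla v}(\nix|S)-\rho}$.
The only messages that enter $\Delta_v(S)$ are $\nu_{a\to v}$ and $\nu_{w\to a}$ with $a\in\partial v$ and $w\in\partial a$.
The formulas \eqref{eq_msg} compute them from $\mu_{\nabla v}(\nix|S)$ alone.
Let $\nu^*$ be the messages that the same formulas produce from $\rho$, and mark with a star the quantities \eqref{eq_BP} and \eqref{eq_B} computed from $\nu^*$.

For $\rho$ all the errors vanish.
Indeed, dividing $\rho$ by $\psi_a$ makes each spin $\sigma_w$, $w\in\partial a\setminus v$, independent of the others, so $\nu^*_{w\to a}=\eta_w$.
Since the sets $\partial a\setminus v$ are disjoint, we can sum out their spins separately.
This gives
\[
\nu^*_{a\to v}\propto g^*_{a\to v},\qquad
\nu^*_{v\to a}\propto p\prod_{b\in\partial v\setminus a}g^*_{b\to v},\qquad
\rho_{\partial a}(\sigma)\propto\psi_a(\sigma)\,\nu^*_{v\to a}(\sigma_v)\prod_{w\in\partial a\setminus v}\eta_w(\sigma_w).
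\]
Therefore
\begin{equation}\label{eq_exact}
\hat\nu^*_{a\to v}=\nu^*_{a\to v},\qquad\hat\nu^*_{v\to a}=\nu^*_{v\to a},\qquad B_v^*=\rho,\qquad B_a^*=\rho_{\partial a}.
\end{equation}

It remains to compare the starred and unstarred quantities.
Each message arises by dividing a distribution by a function with values in $[\kappa^d\min p,1]$, taking a marginal and normalizing.
By \eqref{eq_norm}, corresponding messages of $\nu$ and $\nu^*$ thus differ by at most $C\kappa^{-d}\delta$.

Each of $\hat\nu_{v\to a},\hat\nu_{a\to v},B_v,B_a$ is the normalization of a vector whose entries are polynomials in the messages, with degree and number of terms at most $C$ and coefficients in $[0,1]$.
These vectors change by at most $C\kappa^{-d}\delta$ when $\nu$ is replaced by $\nu^*$.
At $\nu^*$ they have norm at least $(\kappa/q)^d$, because $\psi_a\geq\kappa$ and because $\kappa\leq g^*_{a\to v}\leq1$ implies $\nu^*_{a\to v}\geq\kappa/q$.
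By \eqref{eq_norm} again, each of the four distributions is within $C\kappa^{-2d}\delta$ of its starred version.
Now \eqref{eq_exact} and the triangle inequality give $\Delta_v(S)\leq C\kappa^{-2d}\delta$, and we take the infimum over $\rho$.\qed

\section{Application to the spin glass}\label{Sec_app}

\begin{proof}[Proof of Theorem~\ref{Thm_sg}]
The spin glass is the model $\GG$ with $k=2$, uniform $p$, and the weight function $(1+\theta_e\sigma_1\sigma_2)/2$ on each edge $e$.
Let $S$ be one of the $\eps$-Bethe states from Theorem~\ref{Thm_BP}.
By {\bf BS2} with $l=2$, $l'=0$, the joint law of two random spins given $S$ is on average within $\eps$ of a product measure.
It is therefore within $3\eps$ of the product of its own marginals, which proves \eqref{eq_sg1}.

Let $e_v=\norm{\mu_{\GG,\nabla v}(\nix|S)-B_v}$, so that $\sum_ve_v\leq\eps n$ by {\bf BS2}.
Let $m'_{w\to v}$ be the mean of the standard message from $w$ to the edge $vw$.
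Fix $\kappa>0$ and let $v$ be tame.
Divide both $\mu_{\GG,\nabla v}(\nix|S)$ and $B_v$ by none, one or all of the weight functions at $v$, normalize, and compare means.
By \eqref{eq_norm}, up to errors of at most $C\kappa^{-d}e_v$ we obtain
\[
m_v\approx\tanh\sum_{w\in\partial v}\artanh(\theta_{vw}m'_{w\to v}),\qquad
m'_{v\to u}\approx\tanh\sum_{w\in\partial v\setminus u}\artanh(\theta_{vw}m'_{w\to v}),\qquad
m_{w\to v}\approx m'_{w\to v}.
\]
Since $|\theta_{vw}|\leq1-2\kappa$, the right-hand sides are Lipschitz in $m'$, with a constant that depends only on $\kappa$ and $d$.
Hence the summands of \eqref{eq_sg2} and \eqref{eq_sg3} that involve only tame vertices $u,v$ add up to $O(\eps n)=o(n)$.
By the law of large numbers, w.h.p.\ at most $(dP(\min\psi<\kappa)+o(1))n$ vertices are not tame.
All summands are bounded, so letting $\kappa\to0$ slowly completes the proof.
\end{proof}

\end{document}
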